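\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{defn}{{\bf Definition}}[section]
\newtheorem{lemma}[defn]{{\bf Lemma}}
\newtheorem{prop}[defn]{{\bf Proposition}}
\newtheorem{theo}[defn]{{\bf Theorem}}
\newtheorem{cor}[defn]{{\bf Corollary}}
\newtheorem{remark}[defn]{{\bf Remark}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PS}{S^{\,d-1}\!\times S^1}
\newcommand{\TS}{S^{\,d-1}\,\widetilde{\times}\,S^1}

\begin{document}
\title{\bf Minimal triangulations of connected sums of sphere bundles,
uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-10mm}

\noindent{\bf Abstract:\ } {\small Lutz, Sulanke and Swartz showed that
a closed triangulated $d$-manifold with $n$ vertices and $\beta_1=k$
has $\binom{n-d-1}{2}\geq\binom{d+2}{2}k$. We prove a converse. There
is an absolute constant $C$ such that, whenever $d\geq C$, $k\geq C$
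and this inequality holds, both $(\PS)^{\#k}$ and $(\TS)^{\#k}$ have
$n$-vertex triangulations. No relation between $d$ and $k$ is assumed.
This gives the exact minimum number of vertices of these manifolds,
even when $k$ is fixed and $d$ grows. In the same range, tight
neighborly triangulations exist for all arithmetically possible
parameters.}

\bigskip

\noindent{\small {\em MSC 2020\,:} 57Q15, 05E45, 05C70.

\noindent{\em Keywords\,:} Minimal triangulation; Tight neighborly
triangulation; Handle addition; Ferrers diagram.}

\section*{Introduction}

By the theorems of Ringel \cite{Ri} and of Jungerman and Ringel
\cite{JR}, Heawood's lower bound is the minimum number of vertices of a
triangulated closed surface, with three exceptions. For $d\geq3$, Lutz,
Sulanke and Swartz \cite{LSS} derived from \cite{NS} the analogous
bound
\begin{equation}\label{eq:lss}
\binom{f_0-d-1}{2}\ \geq\ \binom{d+2}{2}\beta_1
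\end{equation}
and named the cases of equality {\em tight neighborly}. The natural
candidates for meeting the bound are the connected sums of
$S^{\,d-1}$-bundles over the circle.

K\"uhnel \cite{K86} attained equality with $\beta_1=1$ in every
dimension. Singh \cite{Si} proved that equality is impossible for
$\beta_1=2$ and $d\geq4$, although the corresponding equation has
infinitely many solutions. Bagchi and Datta \cite{BDW} found an example
with $d=4$ and $\beta_1=3$. Datta and Singh \cite{DS} constructed
examples with $\beta_1=d^2+5d+6$ for each $d$, and Burton, Datta, Singh
and Spreer \cite{BDSS} obtained many more in low dimensions by
computer.

Singh's theorem leads one to ask whether the bound can be sharp when
$\beta_1>1$ is fixed and the dimension is large. We show that it is
sharp as soon as $\beta_1$ and $d$ both exceed an absolute constant.
For such $d$ and $k$, the minimum number of vertices of $(\PS)^{\#k}$,
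and of its twisted version, is
\[
\left\lceil \frac{2d+3+\sqrt{1+4k(d+1)(d+2)}}{2}\,\right\rceil
\]
(Theorem \ref{thm:minimal}).

The problem amounts to packing $k$ half graphs, each on $2d+2$
vertices, into a complete graph on about $(1+\sqrt k)d$ vertices. For
fixed $k$, each piece occupies a fixed proportion of the vertices. So
the existence theorems of design theory \cite{Ke}, which concern pieces
of fixed size, do not apply. We replace them by an exact scissors
congruence theorem for Ferrers diagrams, with a bounded number of cuts,
and we show that handles can perform these cuts. The scissors argument
is a discrete form of the classical dissection of one rectangle into
another by shearing. We also use the absorbing method in a form close
to that of Delcourt and Postle \cite{DP}: a structure is prepared in
advance which can take up whatever remains of a reserved set of edges.

\section{Preliminaries}

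Manifolds are closed and connected, and $\beta_1$ is taken with
coefficients in $\ZZ_2$. We write $\TS$ for the non-orientable
$S^{\,d-1}$-bundle over $S^1$. A complex is {\em $\ZZ_2$-tight} if it
is connected and the $\ZZ_2$-homology of each induced subcomplex
injects into its own. It is {\em strongly minimal} if it minimizes
every face number among the triangulations of its carrier.

\begin{prop}[\cite{LSS,NS}]\label{prop:lss}
Every triangulated $d$-manifold with $d\geq3$ satisfies
\eqref{eq:lss}.
\end{prop}

\begin{prop}[Effenberger \cite{Ef}, Bagchi and Datta
\cite{BDT}]\label{prop:tight}
For $d\geq4$, a tight neighborly triangulated $d$-manifold is
$\ZZ_2$-tight and strongly minimal.
\end{prop}

Besides the inequalities of Chernoff and McDiarmid, we need the
following form of the R\"odl nibble.

\begin{prop}[Ehard, Glock and Joos \cite{EGJ}]\label{prop:egj}
Let $0<\delta<1$, $r\geq2$, $\varepsilon=\delta/(50r^2)$, and let
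$\Delta$ be sufficiently large. Let $\mathcal H$ be an $r$-uniform
hypergraph with degrees at most $\Delta$, codegrees at most
$\Delta^{1-\delta}$ and at most $\exp(\Delta^{\varepsilon^2})$ edges.
Let at most $\exp(\Delta^{\varepsilon^2})$ non-negative weight
functions $\omega$ on $E(\mathcal H)$ be given, each with
$\omega(E(\mathcal H))\geq\Delta^{1+\delta}\max\omega$. Then some
matching $\mathcal M$ satisfies $\omega(\mathcal M)=
(1\pm\Delta^{-\varepsilon})\,\omega(E(\mathcal H))/\Delta$ for all of
them.
\end{prop}

Throughout we put
\[
D=d+1,\qquad \ell=\binom{D+1}{2}.
\]
Let $X=(x_1,\dots,x_D)$ and $Y=(y_1,\dots,y_D)$ be disjoint ordered
facets of a triangulated $d$-manifold $M$. Suppose that none of the
$\ell$ pairs $x_iy_j$ with $i\geq j$ is an edge. The simplices
\[
F_i=\{x_i,\dots,x_D,\,y_1,\dots,y_i\},\qquad 1\leq i\leq D,
\]
form the usual triangulation of a prism with bases $X$ and $Y$. A face
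of the prism which lies in neither base contains one of the above
pairs. So the prism meets $M$ only in its bases, and we may replace $X$
and $Y$ by the lateral facets
\begin{equation}\label{eq:lateral}
F_i\setminus\{v\},\qquad v\in F_i\setminus\{x_i,y_i\},\quad 1\leq i\leq D.
\end{equation}
We say that the {\em handle} $(X,Y)$ is attached, and that it {\em
covers} the pairs $x_iy_j$, $i\geq j$. This is a version of Walkup's
handle addition \cite{Wa} which keeps the vertex set. The new edges are
exactly the covered pairs, and the result triangulates the connected
sum of $M$ with a sphere bundle over $S^1$.

Let $M$ be oriented. We call the handle {\em untwisted} if the
orientation extends over it. This depends only on the product of the
signs of the two orders. Thus a transposition in $X$ or in $Y$ turns a
twisted handle into an untwisted one, and conversely.

A {\em block} is the set $A\times B$ of all pairs between two disjoint
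sets, whose elements are called rows and columns. A subset of a block
is a {\em Ferrers graph} if the neighborhoods of the rows are nested.
Its {\em shape} is the corresponding Ferrers diagram, with empty rows
and columns ignored. A {\em trapezoid} is a graph
$\{a_ib_j: i-j\geq e\}$ on two ordered sets $(a_1,a_2,\dots)$ and
$(b_1,b_2,\dots)$, where $e\in\ZZ$. Complete and empty bipartite graphs
are trapezoids.

\begin{defn}{\rm A Ferrers graph is {\em plain} if its rows and its
columns can each be divided into at most three classes so that every
row class and column class induce a trapezoid.}
\end{defn}

The complement of a plain graph in its block is plain. Suppose that a
set $A$ meets $X$ in at most two intervals of positions and misses $Y$,
and that $B$ meets $Y$ in at most two intervals and misses $X$. Then
the handle $(X,Y)$ covers a plain graph in $A\times B$.

\section{Attaching the largest possible number of handles}

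Let $M_0$ be the boundary of the stacked ball with facets
$\{i,i+1,\dots,i+D\}$, $1\leq i\leq n-D$. It is a $d$-sphere whose
edges are the pairs $ij$ with $|i-j|\leq D$. So it has $\binom{n-D}{2}$
non-edges. We regard its edges as covered from the start. All our
results come from the next theorem.

\begin{theo}\label{thm:main}
There is an absolute constant $C_0$ with the following property. If
$D\geq C_0$ and $n\geq C_0D$, then handles can be attached successively
to $M_0$ until fewer than $\ell$ pairs are uncovered. One may require
all the handles to be untwisted, or require the first one to be
twisted.
\end{theo}

\begin{proof}[{\bf Proof-Sketch:}]
Divide the vertices into {\em atoms} of size about $D/4$. Reordering
the two facets of a handle moves covered pairs from one block to
another. From this we build {\em networks} of handles which can collect
the uncovered pairs of certain blocks, the {\em inlets}, and reassemble
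them into whole handles. Almost all blocks are assigned to networks.
The facets which the networks need are produced greedily, and the few
unassigned pairs are covered greedily. These greedy steps also cover
some pairs in the inlets, but the networks adapt to that. Finally each
network passes its remainder modulo $\ell$ to the next one.
\end{proof}

We fix a large perfect square $L$, and then $\rho>0$ small in terms of
$L$. Both are absolute constants, and $C_0$ is large in terms of them.
The constants in $O(\cdot)$ do not depend on $L$ or $\rho$, while those
in $O_L(\cdot)$ depend only on $L$. Write
\[
D=4h+s,\qquad \sqrt L+1\leq s\leq\sqrt L+4 .
\]
Then $h$ is as large as we please, $s(s-1)\geq L$ and
$h^2\leq\ell\leq9h^2$.

\subsection*{Cutting Ferrers diagrams}

To {\em cut} a shape $\nu$ is to distribute its rows, or its columns,
in any way between two shapes $\nu'$ and $\nu''$. Consider the abelian
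group freely generated by the non-empty shapes which fit in an
$h\times h$ square, with the empty shape as zero. We write $P\approx Q$
if $P-Q$ is a signed sum of $O(1)$ {\em relations} $\nu-\nu'-\nu''$
given by cuts.

\begin{lemma}\label{lem:scissors}
Let $P$ and $Q$ each be a sum of $O(1)$ shapes of plain graphs in
$h\times h$ blocks. If $P$ and $Q$ have the same total number of cells,
then $P\approx Q$.
\end{lemma}

\begin{proof}
Put $m=\lfloor h/2\rfloor$. Let $[a,b]$ be the rectangle with $a$
columns of height $b$, and let $T_p$ have columns of heights
$1,\dots,p$. A plain graph can be cut into $O(1)$ trapezoids which fit
in an $m\times m$ square. Each of these can be cut into at most two
rectangles and one $T_p$. Cutting off a column, we may take $p=2b$
even. Separating the odd from the even columns, and then the odd from
the even rows, gives $T_{2b}\approx3T_b+T_{b-1}$. We also have
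$T_{2b}\approx2T_b+[b,b]$ and $T_b\approx T_{b-1}+[1,b]$. Hence
$T_{2b}\approx2[b,b]+[1,b]$.

Next let $1\leq a,b\leq m$, and write $ab/m=q+\xi$ with $q\in\ZZ$ and
$0\leq\xi<1$. We claim that
\begin{equation}\label{eq:shear}
[a,b]\approx[q,m]+[1,r]\quad\text{for some }0\leq r\leq m .
\end{equation}
Put $u_j=\lfloor jm/a\rfloor$, so that $u_{j+a}=u_j+m$. Let $U(i,i')$
be the shape with columns $u_{i+1},\dots,u_{i'}$. The shape $U(0,a+q)$
fits in a $2m\times2m$ square. Cutting it after column $q$, or after
column $a$, gives
\[
U(0,q)+U(q,a+q)\approx U(0,a)+U(a,a+q)\approx U(0,a)+U(0,q)+[q,m].
\]
Since $u_{q+1}\geq b$, we have $U(q,a+q)\approx[a,b]+V$, where $V$ has
columns $u_{q+j}-b$, $1\leq j\leq a$. Therefore
\[
[a,b]+V\approx U(0,a)+[q,m].
\]
Both $U(0,a)$ and $V$ have at most $m$ rows. Their $t$-th rows,
$1\leq t\leq m$, have lengths
\[
a+1-\lceil ta/m\rceil\qquad\text{and}\qquad a+1-\lceil ta/m+\xi\rceil,
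\]
which differ by $0$ or $1$. Suppose that they differ for $r$ values of
$t$. Cut off these rows in both shapes. The piece from $V$ is the piece
from $U(0,a)$ without its longest column, and the other two pieces are
equal. So $U(0,a)\approx V+[1,r]$, and \eqref{eq:shear} follows.

Finally, merge single columns and merge rectangles of height $m$,
cutting off $[1,m]$ or $[m,m]$ whenever possible. This gives
$P\approx j[m,m]+[q,m]+[1,r]$ with $0\leq q,r<m$. The numbers $j,q,r$
are determined by the number of cells.
\end{proof}

\subsection*{Networks}

\begin{lemma}\label{lem:shuffle}
Let $P_1,P_2,Q_1,Q_2$ be disjoint sets of equal size. Let
$G\subseteq P_1\times Q_2$ and $G'\subseteq P_2\times Q_1$ be Ferrers
graphs with transposed shapes. Then one can order the four sets, and
merge $P_1,P_2$ into $(x_i)$ and $Q_1,Q_2$ into $(y_j)$ by the same
shuffle, so that $\{x_iy_j:i\geq j\}$ consists of $G$, the complement
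of $G'$, and the trapezoids $\{i\geq j\}$ in $P_1\times Q_1$ and
$P_2\times Q_2$.
\end{lemma}

\begin{proof}
The $i$-th element of $P_1$ is joined to the $j$-th element of $Q_2$
exactly when the shuffle puts the $i$-th item of the first list after
the $j$-th item of the second. This happens exactly when the $j$-th
element of $P_2$ is not joined to the $i$-th element of $Q_1$. Shuffles
correspond to monotone lattice paths, so every shape occurs. Choose the
orders of $P_1,Q_2$ to fit $G$, and those of $P_2,Q_1$ to fit $G'$.
\end{proof}

We describe networks abstractly. They are built on disjoint $h$-sets
called {\em slots}, each of which is a row slot or a column slot. In
this subsection a block is the product of a row slot and a column slot.

A {\em frame} of type $\epsilon\in\{0,1\}$ consists of two {\em sides},
one a union of four row slots and the other a union of four column
slots. Once the sides are ordered as $(x_i)$ and $(y_j)$, the frame
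covers the pairs $x_iy_j$ with $i\geq j+\epsilon$. Its {\em sign} is
the product of the signs of the two orders, relative to fixed reference
orders. A {\em sink} is a $5\times5$ array of blocks. Its sides are the
union of its row slots and the union of its column slots.

A {\em channel} is built on disjoint sets $P_k$ and $Q_k$,
$k\in\ZZ_4$. Each $P_k$ is a union of two row slots and each $Q_k$ is a
union of two column slots. The channel has the four frames
\[
\phi_k=(P_k\cup P_{k+1},\ Q_k\cup Q_{k+1}),
\]
of type $0$ for $k=1,3$ and of type $1$ for $k=2,4$. We call the $P_k$
and $Q_k$ the {\em halves} of the sides. A side of a sink is also split
into halves, of two and of three slots.

Given $G$ and $G'$, order $\phi_1$ by Lemma \ref{lem:shuffle}, and
order $P_3,P_4,Q_3,Q_4$ arbitrarily. For $k=2,3,4$, order $\phi_k$ by
putting $P_k$ before $P_{k+1}$ and $Q_k$ before $Q_{k+1}$. For $k=2,4$
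use the reversed order inside each half. Then each $P_k\times Q_k$ is
covered exactly once, because its two frames cover $\{i\geq j\}$ and
$\{i<j\}$. So are $P_3\times Q_2$, $P_4\times Q_3$ and $P_1\times Q_4$.
Besides these fixed blocks, the channel covers $G$ in its {\em input}
$P_1\times Q_2$, and everything except $G'$ in its {\em output}
$P_2\times Q_1$. We say that it moves the {\em hole} $G$ to $G'$.

The product of the four signs is the same for all choices, since the
shuffle and each of the eight orders enter it twice. Call it the sign
of the channel. A transposition in $P_3$ changes the signs of
$\phi_2,\phi_3$, and one in $P_4$ changes those of $\phi_3,\phi_4$. In
all our uses $G$ has two empty rows or two empty columns. Transposing
them changes the signs of $\phi_4,\phi_1$ or of $\phi_1,\phi_2$, and
keeps $G$ and $G'$. Hence the frames can be given any four signs whose
product is the sign of the channel.

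\begin{lemma}\label{lem:network}
There is a network $\Gamma$, consisting of $O(L)$ channels, $L$ sinks
and a set of $O(L)$ blocks, with the following properties. The blocks
include $L$ {\em inlets}, no two of which share a slot.
\begin{enumerate}[{\rm (a)}]
\item Each slot lies in $O(1)$ sides. If two slots lie in more than one
common side, then these sides have a common half containing both.
\item Let a plain graph $G_i$ be given in the $i$-th inlet. In each
sink, let a set of $\ell$ pairs be given which is plain in each block.
Then the frames can be ordered, and some of the sinks selected, so that
the frames and the sets in the selected sinks cover no pair twice. They
cover exactly the $G_i$ and all the other blocks of $\Gamma$, except
for $r$ pairs, where $r$ is the remainder of $\sum|G_i|$ modulo $\ell$.
\item In {\rm (b)} the signs of the frames can be prescribed, subject
to the product condition in each channel.
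\end{enumerate}
\end{lemma}

\begin{proof}
Take two channels and identify the output of the first with the input
of the second. This {\em double channel} moves a Ferrers hole to any
hole of the same shape. None of its blocks or sides involves both an
input slot and an output slot. We mark some of the four input blocks
and of the four output blocks as {\em terminals}, and use only holes
inside the terminals. The other output blocks are then completely
covered. The other input blocks are never touched, and we do not count
them among the blocks of $\Gamma$.

A {\em wire} is a double channel with one input terminal and one output
terminal. A {\em gate} is a double channel with two input terminals and
two output terminals. In a gate of the first kind, the two terminals at
each end have a common row slot. Two shapes placed in them, with their
rows aligned, form a Ferrers graph. So the gate can change a pair of
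shapes into any pair with the same multiset of columns. In particular
it can leave them alone, exchange them, or make or undo a cut by
columns. In a gate of the second kind the terminals have a common
column slot, and the same holds for rows.

The network has $L$ stages. Each stage receives ten plain holes and
returns $34$ plain holes of the same total size. By Lemma
\ref{lem:scissors}, the two sums of shapes differ by at most $p$
relations, for an absolute constant $p$. Take $34$ {\em open} and $4p$
{\em closed} registers. Make a list containing a gate of each kind for
each pair of registers, and repeat it $5p+34$ times, using disjoint
gates. Along each register, join consecutive gates by a new wire. That
is, identify the terminals of the wire with an output terminal of one
gate and an input terminal of the next. In a closed register also join
the last gate to the first.

Start the open registers with the received shapes, padded with empty
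ones. Start the closed registers with the three shapes of each
relation, again padded with empty ones. Apply each relation once, in
the required direction, by making or undoing its cut. The registers now
hold the shapes to be returned, together with the initial contents of
the closed registers. Exchanges put all of these in their proper
places. At a terminal shared by two parts, one part covers the hole and
the other covers its complement.

Now join, by wires, the $i$-th inlet to one input of stage $i$, and
$25$ outputs of stage $i$ to the blocks of the $i$-th sink. For $i<L$
join the other nine outputs to nine inputs of stage $i+1$. Inputs
without a wire have empty holes and are not blocks of $\Gamma$. If
stage $i$ receives at least $\ell$ pairs, we select its sink and return
the given set as the hole there. Otherwise the hole in the sink is
empty. By induction fewer than $\ell\leq9h^2$ pairs are left. We put
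them in the nine other outputs, each as some full rows and part of one
more row. This proves (b), and (c) holds channel by channel.

Property (a) is clear inside a double channel. A wire shares with the
other parts only the slots of its two terminals, and no block or side
of the wire involves both ends. So the identifications preserve (a),
and they identify no blocks other than terminals.
\end{proof}

\subsection*{Stations and templates}

Divide $\{1,\dots,n\}$ into $c=\lceil n/h\rceil$ intervals, called {\em
atoms}. All have size $h$, except that the last may be {\em short}. We
identify an edge $AB$ of the complete graph on the atoms with the block
$A\times B$. A block is {\em touched} if it contains a covered pair.
Put $T=\lfloor\rho c\rfloor$, and write $c=5N+j$ with $1\leq j\leq5$.

\begin{lemma}\label{lem:stations}
One can attach $NT$ handles to $M_0$, called {\em stations}, so that
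the following hold.
\begin{enumerate}[{\rm (a)}]
\item Each station has five or six atoms assigned to it, and each atom
is assigned to exactly $T$ stations.
\item For each of its atoms, a station leaves at least $h$ facets which
contain that atom and lie within the atoms of the station.
\item Each atom lies in $O(T)$ touched blocks, and the covered graph in
every block is plain.
\end{enumerate}
\end{lemma}

\begin{proof}
Group consecutive atoms into sets $U_1,V_1,\dots,U_N,V_N$, with indices
in $\ZZ_N$. Each $U_x$ has three atoms. The last $j$ of the $V_x$ have
three atoms and the others have two. So $|U_x|=3h$ and
$2h\leq|V_x|\leq3h$. An edge of $M_0$ joins sets whose indices differ
by at most $1$, and $M_0$ induces a trapezoid in each block.

Take the first $D+1$ vertices of $U_x\cup V_x$ and delete an interior
one which lies in $V_x$. This gives a facet of $M_0$ containing $U_x$,
the {\em current facet} of $U_x$. The last $D+1$ vertices similarly
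give a current facet of $V_x$.

Put $a_t=(-1)^t\,2t$. Before round $t$, where $1\leq t\leq T$, the
current facets of $U_x$ and $V_{x+a_{t-1}}$ will lie in the union of
these two sets. In round $t$, for each $x$ and $y=x+a_t$, attach the
handle $(X,Y)$ on the current facets of $U_x$ and $V_y$. Put $U_x$ last
in $X$ and $V_y$ first in $Y$, and keep the vertices of each atom
consecutive. Since $D-3h=h+s<2h$, the covered pairs lie in
\[
U_x\times V_y,\qquad V_{x+a_{t-1}}\times V_y,\qquad
U_x\times U_{y-a_{t-1}} .
\]
The index differences are $a_t$, $\pm(4t-2)$ and $\pm(4t-2)$. As
$8T<N$, no block is touched twice. The simplices $F_{h+s+1}$ and
$F_{|V_y|}$ lie in $U_x\cup V_y$. By \eqref{eq:lateral}, the first
gives $h+s$ facets containing $U_x$, and the second gives at least
$h+s$ facets containing $V_y$. Take one of each as the new current
facets, and assign the atoms of $U_x\cup V_y$ to this station.
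\end{proof}

Let $\mathcal G$ be the graph of the blocks which are still untouched.
We define a graph $\mathcal F$ whose size depends only on $L$. Its {\em
ordinary} vertices are $L$ copies of the set of row slots of $\Gamma$
and $L$ copies of the set of column slots. It also has six {\em
auxiliary} vertices. Between each row copy and each column copy we put
the blocks of $\Gamma$, and call these edges {\em major}. So
$\mathcal F$ carries $L^2$ networks, and each side is shared by $L$ of
them. The {\em minor} edges are the pairs of slots in a common side,
and all pairs containing an auxiliary vertex.

The graph $\mathcal F$ has $v=O(L^2)$ vertices, $O(L^2)$ minor edges
and $e=\Theta(L^3)$ edges. Its $L^3$ inlets form a proportion at least
$\eta$ of its edges, where $\eta>0$ does not depend on $L$. Put
$\alpha=\eta^{360}/4$.

\begin{lemma}\label{lem:templates}
There are edge-disjoint copies of $\mathcal F$ in $\mathcal G$, called
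{\em templates}, with the following properties.
\begin{enumerate}[{\rm (a)}]
\item Each atom lies in $O_L(\rho)c$ blocks outside the templates.
\item An atom plays the role of a given vertex of $\mathcal F$ in at
most $c/e$ templates.
\item For each set $\mathcal Q$ of at most $60$ atoms, at least
$\alpha NT$ stations have all their atoms joined to all atoms of
$\mathcal Q$ by inlets of templates.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each edge of $\mathcal G$, independently and uniformly, one of
$2e$ labels. A label is an edge of $\mathcal F$ together with a
bijection between the ends. Let $\mathcal H$ be the $e$-uniform
hypergraph on $E(\mathcal G)$ formed by the copies of $\mathcal F$
which agree with the labels. The complement of $\mathcal G$ has degrees
$O(\rho)c$. So every degree in $\mathcal H$ has expectation
$(1\pm O_L(\rho))(2e)^{1-e}c^{v-2}$.

Condition on the label of an edge. Changing the label of an adjacent
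edge changes its degree by $O_L(c^{v-3})$, and changing any other label
changes it by $O_L(c^{v-4})$. By McDiarmid's inequality, with high
probability all degrees satisfy the same estimate as their
expectations. The codegrees are at most $c^{v-3}$. By Chernoff's bound,
with high probability no atom is a given end of more than $c/e$ edges
labelled with a given edge of $\mathcal F$. This will give (b).

Fix $\mathcal Q$. Since each atom lies in $T$ stations, all but
$O(\rho)NT$ stations are completely joined to $\mathcal Q$ in
$\mathcal G$. For each of them, the at most $360$ joining edges all get
inlet labels with probability at least $4\alpha$. Only $60c$ labels are
relevant, and each affects at most $T$ stations. By McDiarmid's
inequality, with high probability there are at least $2\alpha NT$ such
stations for every $\mathcal Q$.

Fix a labelling with all these properties. Apply Proposition
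\ref{prop:egj} with $\delta=1/(2v)$ and $\Delta$ the maximum degree.
For each atom, use the weight which counts the edges of a copy at that
atom. This gives (a). Only $O_L(\rho)NT\leq\alpha NT$ stations are
joined to $\mathcal Q$ by a block outside the templates, and (c)
follows.
\end{proof}

In each template choose five auxiliary atoms $E_1,\dots,E_5$ which are
not short. The ordinary atoms serve as slots. If the short atom is one
of them, we complete it to a {\em padded} slot of size $h$ by a subset
$E'$ of $E_5$. The {\em major region} is the union of all the blocks of
all the networks, taken between these slots. These blocks are pairwise
disjoint, because every block between $E_5$ and an ordinary atom
belongs to the same template.

\subsection*{Connections}

Some inlets will be reserved for a special purpose. An inlet is {\em
free} if it is untouched and not reserved. To {\em pick a station} for
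a set $\mathcal Q$ of at most $60$ atoms is to choose a station whose
atoms are all joined to all of $\mathcal Q$ by free inlets. We check at
the end of the proof that this is always possible.

Let $S$ and $S'$ be non-empty sets of at most $3h$ vertices. Suppose
that each meets at most four atoms, and that no atom meets both.
Suppose also that they lie in two different facets, their {\em
sources}, each meeting at most $20$ atoms. To {\em connect} $S$ and
$S'$, we pick stations $\Sigma_1,\dots,\Sigma_4$ in turn. Each is
picked for the atoms of the two sources and of the stations before it.
Then we attach five handles.

First let $X$ be the source of $S$, with $S$ last, and let $Y$ be a
facet of $\Sigma_1$ given by Lemma \ref{lem:stations}(b). The handle
$(X,Y)$ creates the facet $S\cup\{y_2,\dots,y_{D-|S|+1}\}$. Repeat this
with the new facet and $\Sigma_3$. We obtain a facet $X^*$ consisting
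of $S$ and vertices of $\Sigma_3$. In the same way $\Sigma_2$ and
$\Sigma_4$ give a facet $Y^*$ consisting of $S'$ and vertices of
$\Sigma_4$. The {\em main handle} is $(X^*,Y^*)$. In it, $S$ and $S'$
occupy intervals of positions which we may prescribe. Subject to these
rules we keep the vertices of each atom together, so that an atom
occupies at most two intervals in any ordered facet.

Outside $S\times S'$, the five handles touch only free inlets. No inlet
is touched by two of them, and each touched inlet receives a plain
graph. The facets created by the main handle meet at most $20$ atoms.
We use four kinds of connections.

\begin{enumerate}[{\rm (C1)}]
\item {\em Covering a trapezoid} $\{i-j\geq e_0\}$ on subsets $S,S'$ of
two atoms. We may assume $|e_0|\leq h$. Let $S$ begin at position $h+1$
and $S'$ at position $h+e_0+1$. Then exactly this trapezoid is covered
in $S\times S'$.

\item {\em Merging} $S$ and $S'$, where $|S|+|S'|\leq3h$. Put $S$ last
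and $S'$ first. All of $S\times S'$ is covered, and $F_{|S'|}$ gives at
least $h$ facets containing $S\cup S'$.

\item {\em Completing a side.} For a side of a frame with halves
$P,P'$, let $S=(Z,P)$ come last and $S'=(P',Z')$ come first, where
$|Z|=|Z'|=s$. All of $S\times S'$ is covered, except for part of
$Z\times Z'$. For $2h<i\leq2h+s$, the simplex $F_i$ consists of
$P\cup P'$ and $s+1$ vertices of $Z\cup Z'$. So we get $s(s-1)\geq L$
facets, each consisting of the side and $s$ vertices of $Z\cup Z'$.

For a side of a sink, let the half $S$ of size $2h$ come last and the
half $S'$ of size $3h$ come first. Then $F_{2h+s+1}$ gives
$D-1\geq L$ facets inside the side.

\item {\em A transfer.} Here $S$ and $S'$ are each a union of two atoms
of size $h$, and both occupy positions $1,\dots,2h$. As an exception to
the rule above, their atoms are shuffled as in Lemma
\ref{lem:shuffle}. The pairs covered outside $S\times S'$ do not depend
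on the orders of $S$ and $S'$.
\end{enumerate}

Each station, and each handle of a connection, has two consecutive
vertices of one atom which can be transposed without affecting anything
claimed above. For a connection, take them from a picked station. So
all these handles can be made untwisted. Alternatively, the first
station can be made twisted. In that case all later conditions on
orientation are ignored.

\begin{proof}[{\bf Proof (Theorem \ref{thm:main}):}]
Attach the stations and fix the templates. List all the networks in all
the templates as $\Gamma_1,\dots,\Gamma_K$.

Among the first $25$ inlets of each network, reserve nine {\em exits}
and nine {\em entrances}, none containing a padded slot. For $t<K$,
pair the exits of $\Gamma_t$ with the entrances of $\Gamma_{t+1}$ so
that paired inlets have no common atom. This can be done greedily,
since the inlets of one network are pairwise disjoint.

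\smallskip
\noindent{\em Step 1: facets for the networks.} Consider one template.
Give each of its $O(L^2)$ sides of frames two private $s$-sets $Z$ and
$Z'$. Take them from $E_1$ and $E_2$ for a row side, and from $E_3$ and
$E_4$ for a column side. We call their $O(L^{5/2})$ vertices {\em
thin}.

By (C2), merge the two parts of the padded slot, if there is one. Next
merge the slots of each half. For each side of a frame, merge one half
with $Z$ and the other with $Z'$. Then complete every side by (C3). By
Lemma \ref{lem:network}(a), no pair is covered twice, and each merge
has to supply only $O(1)$ sources. Sources for subsets of a single atom
are taken from stations.

Every side now has $L$ facets, one for each network containing it. Each
frame will be realized by a handle $(X,Y)$ on the facets of its two
sides. In $X$ the thin vertices come last. In $Y$ they also come last,
except that one of them comes first if the frame has type $1$. Between
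the two sides, the handle then covers exactly what the frame covers.
Each thin vertex is joined to all or to none of the opposite side.

Fix the orders of the thin vertices now. The handle is untwisted for
just one value of the sign of the frame, and a transposition of two
thin vertices in $X$ changes this value. So we can arrange that the
required signs satisfy the product condition in every channel.

For each sink, order the facets of its sides so that each atom is
consecutive and the handle is untwisted. This fixes the set of $\ell$
pairs in Lemma \ref{lem:network}(b). The handles of the frames and
sinks are attached only in Step 4. The pairs which they cover outside
the major region are already known. These pairs are distinct, since
thin sets are private and the $L$ frames on a given side have disjoint
opposite sides.

\smallskip
\noindent{\em Step 2: pairs outside the major region.} We cover by (C1)
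all pairs outside the major region which are not yet covered and will
not be covered by a frame. In a block outside the templates, they form
$O(1)$ trapezoids by Lemma \ref{lem:stations}(c).

The same holds in a minor block, unless both atoms are among
$E_1,\dots,E_4$. Indeed, the pairs between two slots of a side were
touched by only one handle. A thin vertex is joined to all or to none
of a slot. The set $E'$ behaves as part of its slot, and the remaining
auxiliary vertices lie in no covered pair of a minor block.

In a block between two of $E_1,\dots,E_4$, we use one star for each
thin row and one complete bipartite graph for the other rows. In all, a
template needs $O(L^{5/2})$ connections.

\smallskip
\noindent{\em Step 3: remainders.} For each pair of an exit $A\times B$
and an entrance $A'\times B'$, pick a station for $\{A,B,A',B'\}$ and
take an atom $I$ of size $h$ in it. Pick another for
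$\{A,B,A',B',I\}$ and take an atom $J$ of size $h$ in it. Reserve the
inlet $I\times J$ and the eight inlets joining $I,J$ to $A,B,A',B'$.
Merge $I$ with $A$ and, separately, with $A'$. Do the same for $J$ with
$B$ and with $B'$. Prepare a transfer between $A\cup I$ and $B\cup J$,
and one between $A'\cup I$ and $B'\cup J$, but postpone their main
handles.

Let $0\leq x\leq h^2$. By Lemma \ref{lem:shuffle}, the first transfer
can cover $x$ pairs of the exit, as full rows and part of one more row.
It leaves $x$ pairs of $I\times J$ uncovered. The second transfer can
cover exactly these, together with $h^2-x$ pairs of the entrance. All
the graphs which arise are plain. The number of covered pairs in any
inlet other than this exit and this entrance does not depend on $x$.

When all transfers are prepared, treat $t=1,\dots,K-1$ in turn. Since
$9h^2\geq\ell$, we can choose the nine numbers $x$ at the exits of
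$\Gamma_t$ so that the number of uncovered pairs in the inlets of
$\Gamma_t$ is divisible by $\ell$. Attach the corresponding main
handles.

\smallskip
\noindent{\em Step 4: the networks.} The uncovered part of every inlet
is plain. This includes inlets at a padded slot, where $E'$ joins the
class of untouched rows or columns. The other blocks of the major
region are untouched. Apply Lemma \ref{lem:network} to each network,
with the signs required in Step 1. Attach the handles of all frames and
of the selected sinks. Now all pairs are covered, except for fewer than
$\ell$ pairs in $\Gamma_K$.

\smallskip
\noindent{\em Step 5: stations can always be picked.} Call the atoms
meeting $S\cup S'$ the {\em roots} of a connection. We leave out $I$
and $J$ in Step 3, which are counted as atoms of picked stations.

In one template, an auxiliary vertex is a root $O(L^{5/2})$ times. Each
of the $O(L)$ vertices on the first $25$ inlets of the networks is a
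root $O(L)$ times, and lies in at most $L$ exits and entrances. Every
other vertex is a root $O(1)$ times. These bounds add up to
$O(L^{5/2})$, while $e=\Theta(L^3)$. By Lemma \ref{lem:templates}(a)
and (b), and since $\rho$ is small, there is $\theta=O(L^{-1/2})$, with
$\theta\geq\rho$, such that each atom is a root at most $\theta c$
times and lies in at most $\theta c$ exits and entrances. So there are
$O(\theta)c^2$ picks in all.

Call an atom {\em busy} once it has occurred in $\sqrt\theta\,c$ picks.
There are $O(\sqrt\theta)c$ busy atoms at any time. We never pick a
station which has a busy atom, or which has been picked $1/\rho$ times.
Sources for subsets of an atom are taken from its $T$ stations in
rotation. Each atom needs $O(\sqrt\theta)c$ sources, so each station
supplies $O(\sqrt\theta/\rho)$ of them. Hence a station gives up
$O(1/\rho)<h$ facets altogether, as Lemma \ref{lem:stations}(b)
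permits.

A connection uses $O(1)$ inlets. Their ends are atoms of its picked
stations or of its sources. A given atom occurs in $O(\sqrt\theta)c$
picks, and in $O(T\sqrt\theta/\rho)=O(\sqrt\theta)c$ sources taken from
stations. If it occurs in a source created by a merge, then it was a
root or a picked atom of that merge, and a merge supplies $O(1)$
sources. Therefore each atom lies in $O(\sqrt\theta)c$ inlets which are
not free.

Now consider a pick for $\mathcal Q$. Only $O(\sqrt\theta)c$ atoms are
busy or are joined to $\mathcal Q$ by an inlet which is not free. They
lie in $O(\sqrt\theta)NT$ stations. At most
$O(\theta)\rho c^2=O(\theta)NT$ stations have been picked $1/\rho$
times. Lemma \ref{lem:templates}(c) offers $\alpha NT$ stations, and
$\alpha$ does not depend on $L$. So for large $L$ one of them is
available.
\end{proof}

\section{Minimal and tight neighborly triangulations}

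Let $n(d,k)$ be the least integer $n\geq d+2$ with
$\binom{n-d-1}{2}\geq\binom{d+2}{2}k$. This is the number displayed in
the introduction.

\begin{theo}\label{thm:minimal}
There is an absolute constant $C$ such that, for all $d\geq C$ and all
$k\geq C$, each of $(\PS)^{\#k}$ and $(\TS)^{\#k}$ has an $n$-vertex
triangulation if and only if $n\geq n(d,k)$.
\end{theo}

\begin{proof}
Both manifolds have $\beta_1=k$, so the condition is necessary by
Proposition \ref{prop:lss}. Take $C=C_0^2$ and let $n\geq n(d,k)$. Then
$n\geq\sqrt k\,D\geq C_0D$, and Theorem \ref{thm:main} applies. Each
handle covers $\ell$ of the $\binom{n-D}{2}$ non-edges of $M_0$. So the
number of handles is $\lfloor\binom{n-D}{2}/\ell\rfloor\geq k$. Stop
after the first $k$ of them. If all are untwisted, we have
$(\PS)^{\#k}$. If the first is twisted, we have a non-orientable
connected sum of $k$ sphere bundles, which is $(\TS)^{\#k}$.
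\end{proof}

In particular, for each fixed $k\geq C$, the least number of vertices
of a $d$-manifold with $\beta_1=k$ is $(1+\sqrt k)(d+\frac32)+O(1)$ as
$d\to\infty$.

\begin{cor}
Let $d\geq C$ and $k\geq C$. A tight neighborly triangulated
$d$-manifold with $\beta_1=k$ exists if and only if $1+4k(d+1)(d+2)$ is
a perfect square. In that case there are both orientable and
non-orientable examples, and they are $\ZZ_2$-tight and strongly
minimal.
\end{cor}

\begin{proof}
Equality in \eqref{eq:lss} is equivalent to
$(2f_0-2d-3)^2=1+4k(d+1)(d+2)$. Now apply Theorem \ref{thm:minimal} and
Proposition \ref{prop:tight}.
\end{proof}

\begin{remark}{\rm In high dimensions, therefore, the non-existence
found by Singh \cite{Si} for $\beta_1=2$ can occur for only finitely
many values of $\beta_1$. Our constant $C$ is very large, and we do not
determine these values. The proof also needs $d$ to be large, because
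one handle must supply many facets containing a given set. It makes no
claim for $d<C$.}
\end{remark}

\end{document}
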